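# Voronoi summation for GL(n) by row reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Corbett's Voronoi formula for cusp forms on GL(n) over a number field, with arbitrary and possibly jointly ramified level and modulus. At an unramified place, the Mellin transforms of the two sides are n×n determinants that differ by elementary row operations. The global formula then follows from the functional equation of the standard L-function by Hecke's argument.

## 1. Introduction

### Known results

Miller and Schmid [MS] proved the Voronoi formula for GL(n) in level one; see also Goldfeld and Li [GL]. Ichino and Templier [IT] proved it over number fields. Corbett [C, Theorems 1.1 and 3.4] extended it to the case in which level and modulus ramify at the same primes.

The proof in [IT] and [C] has three parts.

1. An identity between two unipotent periods of a cusp form.
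2. The Kirillov model and the local Rankin–Selberg functional equation, at the finite and the archimedean places.
3. The evaluation of an (n−2)-dimensional Whittaker integral in terms of hyper-Kloosterman sums. This uses Stevens' theory of Kloosterman integrals [St] and a recursion from [IT, §6].

Jiang and Li [JLi] replace the first part by the π-Poisson formula of Jiang and Luo [JLuo]. Their formula still contains the unevaluated Kloosterman integral.

The most elementary proof I know of is that of Kıral and Zhou [KZ], who start from the functional equations of the twisted L-functions. The obstacle on this route is the combinatorics of imprimitive characters. They overcome it with a double Dirichlet series, the Hecke relations, and an inversion over a family of Voronoi formulae. Their theorem is for level one over ℚ. Zhou [Z] treats some ramified cases on GL(3).

### What is new

The new ingredient is the proof of Proposition 1, which identifies the Bessel transform of an additively twisted spherical Whittaker function with a hyper-Kloosterman sum. Write the Whittaker function as a determinant, using Shintani's formula. After a Mellin transform, *each Kloosterman variable occurs in just one row*. Summing over it gives a Tate integral in each entry, and the proposition reduces to

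$$\det(R,\ v_2-\varepsilon v_3,\ \dots,\ v_{n-1}-\varepsilon v_n,\ v_n)=\det(R,v_2,\dots,v_n),\qquad \varepsilon\in\{0,1\}.$$

This one computation covers all n, all moduli, all shifts and all characters, primitive or not. It replaces part 3 above, and it replaces the double Dirichlet series and the inversion in [KZ]. Parts 1 and 2 are then not needed for the summation formula. The only global input is the one used in [KZ], and the way we use it (§4) is classical.

Sections 3 and 4 prove the adelic theorem. Section 5 translates it into classical language and bounds the denominators in the dual sum. The printed statements in [C] need some corrections, which are listed in §2.5.

## 2. Statements

### 2.1. Notation and standard facts

Let F be a number field and ψ a nontrivial character of 𝔸/F. Let π be a cuspidal automorphic representation of $\mathrm{GL}_n(\mathbb A)$, with n ≥ 2 and central character ω. At a finite place v, write $\mathfrak o$, $\varpi$ and $q_v$ for the integers, a uniformiser and the residue cardinality. Put $\mathbf a(y)=\operatorname{diag}(y,1,\dots,1)$ and $e(x)=e^{2\pi ix}$. For a unitary character χ of $F_v^\times$, put

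$$Z(s,\chi,\Phi)=\int_{F_v^\times}\Phi(y)\chi(y)|y|^{s-\frac{n-1}2}\,d^\times y .$$

A *test function* at v is an element of $C_c^\infty(F_v^\times)$ or, if v is finite, a function $y\mapsto W(\mathbf a(y))$ with W any vector in the $\psi_v$-Whittaker model of $\pi_v$. This class is stable under multiplication by $\psi_v(\zeta y)$ for every $\zeta\in F_v$, because this amounts to right translation of W by a unipotent matrix.

Besides Tate's local theory, recalled in §3, the proof of the adelic theorem uses three facts.

**(F1)** [GJ] For each unitary Hecke character χ, the finite part of $L(s,\chi\pi)$ is entire and polynomially bounded in vertical strips. If the finite set Σ contains the archimedean places and all places where π, χ or ψ ramifies, then

$$L^\Sigma(s,\chi\pi)=\prod_{v\in\Sigma}\gamma(s,\chi_v\pi_v,\psi_v)\cdot L^\Sigma(1-s,\chi^{-1}\tilde\pi).$$

The Satake parameters and their inverses are bounded by a fixed power of $q_v$.

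**(F2)** [JPSS2, Theorem 2.7] For a test function Φ at a finite place, $Z(s,\chi,\Phi)$ converges for $\Re s\gg0$, and $Z(s,\chi,\Phi)/L(s,\chi\pi_v)\in\mathbb C[q_v^{\pm s}]$.

**(F3)** [Sh] Let $\psi_v$ have conductor $\mathfrak o$. Let $\pi_v$ be unramified, with Satake characters $\mu_1,\dots,\mu_n$, so that $\gamma(s,\chi\pi_v,\psi_v)=\prod_j\gamma(s,\chi\mu_j,\psi_v)$. Let W be the spherical Whittaker function with W(1) = 1. For $t=\operatorname{diag}(t_i)$, we have W(t) = 0 unless all $|t_i/t_{i+1}|\le1$, and in that case

$$W(t)=\delta(t)\,\frac{\det\big(\mu_j(\varpi^{-i}t_i)\big)}{\det\big(\mu_j(\varpi^{-i})\big)},\qquad \delta(t)=\prod_i|t_i|^{\frac{n+1}2-i}.\tag{1}$$

The quotient is a Schur (Laurent) polynomial in the $\mu_j(\varpi)$. **Formula (1) remains true when all $|t_i/t_{i+1}|\le q_v$.** Indeed, if one of these ratios equals $q_v$, then W(t) = 0 and two rows of the numerator coincide.

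### 2.2. The Bessel transform

As in [C], the Bessel transform of a test function Φ is the continuous function $\mathcal B\Phi$ such that, for all χ and $\Re s\ll0$,

$$Z(1-s,\chi^{-1},\mathcal B\Phi)=\chi(-1)^{n-1}\gamma(s,\chi\pi_v,\psi_v)\,Z(s,\chi,\Phi).\tag{2}$$

The right side is understood by analytic continuation. Mellin inversion shows that $\mathcal B\Phi$ exists, is unique, and satisfies $\mathcal B\Phi(y)\ll_C|y|^{-C}$ for every large C.

At a finite place, only finitely many $\chi|_{\mathfrak o^\times}$ contribute, and one expands the rational function on the right as a Laurent series in $q_v^s$. In particular $\mathcal B\Phi(y)=0$ for large |y|. The function Φ satisfies the same two bounds, by (F2).

At an archimedean place, $Z(s,\chi,\Phi)$ decays rapidly in the character $\chi|\cdot|^{i\Im s}$. By Stirling's formula, γ is holomorphic and grows polynomially in this character, in vertical strips far to the left. One inverts along any vertical line there.

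### 2.3. The adelic formula

Let v and W be as in (F3). Take $\zeta\in F_v$ and $\xi=\operatorname{diag}(\xi_1,\dots,\xi_n)\in \mathrm{GL}_n(F_v)$. Put $\xi_{n+1}=\xi_n$ and $c_i=\xi_i/\xi_{i+1}$, so that $c_n=1$. We assume $c_2,\dots,c_{n-1}\in\mathfrak o$, since otherwise $W(\mathbf a(y)\xi)$ vanishes identically.

Let $x_1=\zeta/c_1$ if $|\zeta/c_1|>1$, and $x_1=1$ otherwise. Given y and $x_2,\dots,x_{n-1}$, define $x_n$, t and w by

$$x_1\cdots x_n=(-1)^n\frac{y\,\xi_n}{\xi_1},\qquad t=\operatorname{diag}\Big(\frac{\xi_2}{x_1},\dots,\frac{\xi_{n+1}}{x_n}\Big),\qquad w=\frac{|\xi_1|^{n-2}}{|\xi_3\cdots\xi_n|}\prod_{i=1}^{n-1}|x_i|^{n-1-i}.$$

Let X be a set of representatives of $F_v/\mathfrak o$ in which 1 represents the zero class. Define

$$H_v(y)=\sum_{x_2,\dots,x_{n-1}\in X}w\;\psi_v(c_2x_2+\dots+c_nx_n)\,W(t).\tag{3}$$

The sum is finite, because $W(t)\ne0$ requires

$$|c_{i+1}x_{i+1}|\le|x_i|\qquad(1\le i\le n-1).\tag{4}$$

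For fixed $|x_2|,\dots,|x_{n-1}|$, the factor wW(t) is constant and the remaining sum is a hyper-Kloosterman sum. If $\zeta\in\mathfrak o$ and the $\xi_i$ are units, then $H_v(y)=W(\operatorname{diag}(1,\dots,1,y^{-1}))$. This is the dual Whittaker function evaluated at $\mathbf a(y)$.

**Theorem A.** *Let T be a finite set of places containing the archimedean places and those where π or ψ ramifies. For v ∈ T, let $\Phi_v$ be any test function. Let $\zeta\in\mathbb A$, and let $\xi\in \mathrm{GL}_n(\mathbb A)$ be diagonal, with $\xi_v$ as above for v ∉ T. Then*

$$\sum_{y\in F^\times}\prod_{v\in T}\Phi_v(y)\prod_{v\notin T}\psi_v(\zeta_vy)W_v(\mathbf a(y)\xi_v)=\sum_{y\in F^\times}\prod_{v\in T}\mathcal B\Phi_v(y)\prod_{v\notin T}H_v(y).$$

*Both sums converge absolutely.*

Additive twists at places in T are absorbed into $\Phi_v$, so level and modulus are unrestricted. The places where only ψ ramifies may also be left out of T; see the remark at the end of §3.

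### 2.4. The classical formula

Let $F=\mathbb Q$ and $\psi_\infty(x)=e(-x)$. For each p, let $W_p$ be a Whittaker function of $\pi_p$ with $W_p(1)=1$. Assume it is fixed by the matrices in $\mathrm{GL}_n(\mathbb Z_p)$ whose last row is congruent to $(0,\dots,0,1)$ modulo N. Put

$$A(m_1,\dots,m_{n-1})=\prod_i|m_i|^{\frac{i(n-i)}2}\prod_pW_p\big(\operatorname{diag}(m_1\cdots m_{n-1},\dots,m_{n-1},1)\big).$$

Define the Dirichlet character $\chi_\pi$ modulo N by $\omega_p(p)=\overline{\chi_\pi}(p)$ for $p\nmid N$. These are the Fourier coefficients and the character of a Hecke–Maass form of level N, as defined in [C, §5]. Oldforms are allowed.

Fix the following data.

- An integer M ≥ 1, a function $\phi_\infty\in C_c^\infty(\mathbb R^\times)$, and functions $\phi_p\in C_c^\infty(\mathbb Q_p^\times)$ for $p\mid M$. Put $\phi_p=1$ for $p\nmid M$.
- Nonzero integers $c_2,\dots,c_{n-1}$ prime to MN.
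- Integers a and $\ell,q\ge1$ with $(a,\ell q)=(q,MN)=1$ and $\ell\mid(MN)^\infty$.

Set $\Phi_\infty=\phi_\infty$. For $p\mid MN$, set $\Phi_p(y)=\psi_p(ay/\ell q)\,\phi_p(y)\,W_p(\mathbf a(y))$.

Let $d=(d_2,\dots,d_{n-1})$ run over the tuples of positive integers for which the numbers

$$k_1=q,\qquad k_i=k_{i-1}c_i/d_i\quad(2\le i\le n-1)$$

are integers. Put

$$Y=\frac{m\,c_2\cdots c_{n-1}}{k_1\cdots k_{n-2}\,k_{n-1}^2}=\frac m{q^n}\prod_{i=2}^{n-1}\frac{d_i^{\,n+1-i}}{c_i^{\,n-i}},$$

$$\mathrm{KL}_d(b,m)=\sum_{\substack{\alpha_i\in(\mathbb Z/k_i\mathbb Z)^\times\\2\le i\le n-1}}e\Big(\sum_{i=2}^{n-1}\frac{d_i\alpha_i\bar\alpha_{i-1}}{k_{i-1}}+\frac{m\bar\alpha_{n-1}}{k_{n-1}}\Big),\qquad\bar\alpha_1:=b \bmod q.$$

**Theorem B.** *(i) Let ρ run over the positive rationals composed of primes dividing MN, and let $a\bar a\equiv1 \bmod q$. Then*

$$\begin{aligned}
&\sum_{m\ne0}e\Big(\frac{am}{\ell q}\Big)\frac{A(m,c_2,\dots,c_{n-1})}{|m|^{(n-1)/2}}\,\phi_\infty(m)\prod_{p\mid M}\phi_p(m)\\
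&\quad=q\sum_d\sum_{\substack{m\ne0\\(m,MN)=1}}\sum_\rho \mathrm{KL}_d\big((-1)^n\rho\ell\bar a,\,m\big)\,\frac{\chi_\pi(|m|)}{\chi_\pi(|k_{n-1}|)}\,\frac{A(d_2,\dots,d_{n-1},m)}{|m|\,d_2\cdots d_{n-1}}\\
&\qquad\qquad\times|Y|^{\frac{3-n}2}\,\mathcal B\Phi_\infty(\rho Y)\prod_{p\mid MN}\mathcal B\Phi_p(\rho Y).
\end{aligned}$$

*(ii) Choose ℓ′ with $\ell\mid\ell'\mid(MN)^\infty$ such that, for each $p\mid M$, the function $\phi_p$ vanishes on $p\ell'\mathbb Z_p$ and its value at $y\in\mathbb Z_p$ depends only on $|y|_p$ and y mod ℓ′. Then only the values $\rho=r/\lambda$ contribute, where r is a positive integer dividing $(MN)^\infty$ and*

$$\lambda=\operatorname{lcm}(\ell',N)\,\ell'^{\,n-1}\prod_{p\mid MN}p^n .$$

Such an ℓ′ always exists. One may take ℓ′ = ℓ if, for instance, M = 1 or $\phi_p=1_{\mathbb Z_p^\times}$ for all $p\mid M$.

### 2.5. Comparison with the statements in [C]

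References are to the arXiv version of July 2018. Theorem A is its Theorem 3.4, with $T=Q\cup S$ and with our $\Phi_v$ equal to its $\Phi_v^{\zeta_v}$. Theorem B is its Theorem 1.1. Our $x_i$ and $d_i$ are its $x_{n+1-i}$ and $d_{n+1-i}$, and its sum over the torus is our sum over the $|x_i|$. The differences are the following corrections.

1. The factor $\prod_{i=2}^{n-1}|x_i|^{n-1-i}$ of w is missing in [C]. It equals 1 for n ≤ 3, and classically it is $\prod_{i=2}^{n-1}|k_i|^{n-1-i}$. Hou [H, Appendix A], who thanks Assing, has already pointed out that a normalising factor is missing. With our factor, the case MN = 1 of Theorem B agrees with [MS] and [KZ].

2. In [C], ℓ′ = ℓ for all $\phi_p$. This cannot hold. Take $N=\ell=q=c_i=1$ and M = p. Let $\phi_p$ be a character of $\mathbb Z_p^\times$ of conductor $p^2$, extended by zero, and let $\phi_\infty$ isolate m = 1. The left side is nonzero. By (2), $\mathcal B\Phi_p$ is supported on $|y|_p=p^{2n}$, whereas the printed sum has only terms with $|y|_p\le p^n$.

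3. The integer r must be positive, and $\chi_\pi$ must be evaluated at absolute values.

4. The proof in [C] uses that $W_v$ is spherical and that $\psi_v$ has conductor exactly $\mathfrak o$ for all $v\notin Q\cup S$. We have made this explicit. Any exceptional place can be put into T.

## 3. The local identity

In this section we work at a place as in §2.3. We drop v from the notation and write q for $q_v$. Normalise dx by $\operatorname{vol}(\mathfrak o)=1$, and take $d^\times y=dy/|y|$.

**Proposition 1.** *If $\Phi(y)=\psi(\zeta y)W(\mathbf a(y)\xi)$, then $\mathcal B\Phi=H$.*

*Proof.* We verify (2). Fix χ, with conductor exponent f. Until the last step, assume that the $\mu_j$ are distinct.

**Step 1. The sum as an integral.** Let $d^\flat x$ be the measure on $\{|x|\ge1\}$ that equals dx on $|x|>1$ and is the Haar probability measure on $\mathfrak o^\times$. Each class modulo $\mathfrak o$ has mass one. We claim that the sums in (3) may be replaced by integrals $d^\flat x_2\cdots d^\flat x_{n-1}$.

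Fix y and $x_1,\dots,x_{i-1}$. Replace $x_i$ by $ux_i$, where u is a unit with $(u-1)x_i\in\mathfrak o$, and replace $x_{i+1}$ by $x_{i+1}/u$. This preserves $x_1\cdots x_n$, w and W(t). By (4) and $c_i\in\mathfrak o$, it changes the argument of ψ by an element of $\mathfrak o$ whenever $W(t)\neq0$. So the integral over the later variables depends only on $x_i \bmod\mathfrak o$. Apply this for $i=2,\dots,n-1$ in turn. This proves the claim, and shows that H does not depend on X.

**Step 2. Two Tate integrals.** Put $\eta=\chi|\cdot|^{s-1}$ and define the row vectors

$$\nu(x)=\big(\eta\mu_j(x)\big)_{j},\qquad\beta=\nu(\varpi),\qquad\Gamma=\big(\gamma(s,\chi\mu_j,\psi)\big)_{j}\quad\text{in }\mathbb C^n.$$

Vectors are multiplied and divided coordinatewise. Let $\hat h(x)=\int h(y)\psi(xy)\,dy$. Tate's local functional equation [T] says that, for Schwartz functions h,

$$\Gamma\int h(y)\nu(y)\,dy=\int\hat h(x)\nu(x)^{-1}\frac{dx}{|x|},\qquad\text{and hence}\qquad\Gamma=\int\psi(x)\nu(x)^{-1}\frac{dx}{|x|}.\tag{5}$$

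Integrals are summed over the shells |x| = const and continued in s. The Gauss integral $\int_{\mathfrak o^\times}\psi(zu)\chi^{\pm1}(u)\,du$ vanishes unless

$$|z|=q^f\quad(\text{if }f>0),\qquad\qquad|z|\le q\quad(\text{if }f=0).\tag{6}$$

Let ε = 1 if f = 0, and ε = 0 otherwise. When f = 0 we have $\Gamma=(1-\beta/q)/(1-1/\beta)$. So in all cases

$$\int_{\mathfrak o}\nu(x)^{-1}\frac{dx}{|x|}=\varepsilon\,\frac{1-1/q}{1-1/\beta}=\varepsilon\,(1+\Gamma/\beta).\tag{7}$$

Let $0\neq c\in\mathfrak o$. By (5), the integral of $\psi(cx)\nu(x)^{-1}dx/|x|$ over the whole field is $\Gamma\nu(c)$. Passing to $d^\flat x$ replaces the contribution (7) of $\mathfrak o$ by ε. Therefore

$$\int\psi(cx)\nu(x)^{-1}\frac{d^\flat x}{|x|}=\Gamma\big(\nu(c)-\varepsilon/\beta\big).\tag{8}$$

Next let $J=\int_{\mathfrak o}\psi(x_1y)\nu(y)\,dy$. If $|x_1|<q^f$, then J = 0 by (6). If $|x_1|\ge q^f$, then (5) gives

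$$\Gamma J=\int_{-x_1+\mathfrak o}\nu(x)^{-1}\frac{dx}{|x|}=\chi(-1)\frac{\nu(x_1)^{-1}}{|x_1|}+\varepsilon'\,\Gamma/\beta.\tag{9}$$

Here ε′ = 0 if $|x_1|>1$, since the integrand is then constant. If $x_1=1$, then f = 0 and ε′ = 1 by (7).

**Step 3. The Mellin transform of Φ.** Write $[r_1,\dots,r_n]$ for the determinant with rows $r_i$. Wherever (1) holds, it reads

$$\eta(\det t)\,W(t)=\kappa\,\delta(t)\,\big[\nu(\varpi^{-1}t_1),\dots,\nu(\varpi^{-n}t_n)\big],\qquad\kappa=[\beta^{-1},\dots,\beta^{-n}]^{-1}.\tag{10}$$

Put

$$e_i=\nu(\varpi^{-i}\xi_i),\qquad R=\beta e_2\,\frac{\nu(x_1)^{-1}}{|x_1|},\qquad K=\frac{\kappa\,\delta(\xi)}{\eta(\det\xi)\,|c_1|}.$$

The function Φ is supported on $c_1y\in\mathfrak o$. Apply (10) to the matrix $\mathbf a(y)\xi$. The variable y occurs only in the first row, and the substitution $y\mapsto y/c_1$ gives

$$Z(s,\chi,\Phi)=K\,[\beta e_2J,\ e_2,\dots,e_n].\tag{11}$$

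This vanishes if $|x_1|<q^f$. Otherwise, multiply column j by $\Gamma_j$. By (9), the first row becomes $\chi(-1)R+\varepsilon'\Gamma e_2$. Subtracting ε′ times the second row gives

$$\chi(-1)^{n-1}\gamma(s,\chi\pi,\psi)\,Z(s,\chi,\Phi)=\chi(-1)^nK\,[R,\ \Gamma e_2,\dots,\Gamma e_n].\tag{12}$$

**Step 4. The Mellin transform of H.** Let t and w be as in §2.3. Their definitions, together with $\delta(t)=|\det t|^{-(n-1)/2}\prod_i|t_i|^{n-i}$, give

$$\det t=(-1)^n\frac{\det\xi}y,\qquad w\,\delta(t)=\frac{\delta(\xi)\,|y|^{(n-1)/2}}{|c_1x_1\cdots x_{n-1}|}.\tag{13}$$

Insert the integral of Step 1 into $Z(1-s,\chi^{-1},H)$, and take $x_n$ as a variable in place of y. By (4), the result converges absolutely for $\Re s\ll0$. On each product of shells, it is a multiple of the product of the Gauss integrals at $z=c_2x_2,\dots,c_nx_n$. So only shells on which all these z satisfy (6) contribute.

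If $|x_1|<q^f$, then (4) gives $|c_2x_2|<q^f$, and no shell contributes. Both sides of (2) are then zero.

Now let $|x_1|\ge q^f$. Then (10) holds on every product of shells satisfying (6), for the following reason.

- If f > 0, then all $|x_i|\ge q^f$. Hence $|t_i/t_{i+1}|=|c_{i+1}x_{i+1}/x_i|\le1$.
- If f = 0, then $|x_i|\ge1$ for i < n. Hence $|t_i/t_{i+1}|\le q$.

On the remaining shells, the Gauss integrals give zero whether or not we substitute (10). So we may substitute it everywhere. With (13), we obtain

$$Z(1-s,\chi^{-1},H)=\chi(-1)^nK\int\prod_{i=2}^n\psi(c_ix_i)\,\Big[\nu\Big(\frac{\xi_2}{\varpi x_1}\Big),\dots,\nu\Big(\frac{\xi_{n+1}}{\varpi^nx_n}\Big)\Big]\frac{d^\flat x_2\cdots d^\flat x_{n-1}\,dx_n}{|x_1\cdots x_n|}.$$

The variable $x_i$ occurs only in row i, so we integrate row by row. The first row gives R. The last row gives $\Gamma e_n$, by (5). For 1 < i < n, formula (8) shows that row i gives

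$$\beta e_{i+1}\cdot\Gamma\big(\nu(c_i)-\varepsilon/\beta\big)=\Gamma e_i-\varepsilon\,\Gamma e_{i+1}.$$

Hence

$$Z(1-s,\chi^{-1},H)=\chi(-1)^nK\,[R,\ \Gamma e_2-\varepsilon\Gamma e_3,\ \dots,\ \Gamma e_{n-1}-\varepsilon\Gamma e_n,\ \Gamma e_n].\tag{14}$$

The determinants in (12) and (14) differ by row operations. This proves (2).

**Step 5. Repeated Satake parameters.** Divide each of the two zeta integrals by its Euler factor. By (11) and (14), the results are Laurent polynomials in $q^s$, of degree bounded independently of the $\mu_j$. By (F3), their coefficients are Laurent polynomials in the $\mu_j(\varpi)$. So (2) extends by continuity to the case in which some $\mu_j$ coincide. ∎

**Remark (ramified ψ).** Suppose $\psi(x)=\psi^\circ(bx)$, where $\psi^\circ$ has conductor $\mathfrak o$. A spherical ψ-Whittaker function is $W(g)=W^\circ(Dg)$, with $D=\operatorname{diag}(b^{n-1},\dots,b,1)$. The condition on ξ becomes $bc_i\in\mathfrak o$ for 1 < i < n.

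The relation $\gamma(s,\chi\pi,\psi)=\omega(b)\chi(b)^n|b|^{n(s-1/2)}\gamma(s,\chi\pi,\psi^\circ)$ gives

$$\mathcal B\Phi(y)=\omega(b)\,|b|^{-n(n-2)/2}\,\mathcal B^\circ\Phi(b^ny).$$

Proposition 1 for $(\psi^\circ,b\zeta,D\xi)$ gives $\mathcal B^\circ\Phi(b^ny)=\omega(b)^{-1}|b|^{(n+1)(n-2)/2}H(y)$. Thus $\mathcal B\Phi=|b|^{(n-2)/2}H$. With this factor inserted, Theorem A holds, by the same proof, without putting such places into T.

## 4. Proof of Theorem A

This is Hecke's argument on the idele class group; compare [BB, §5]. The identity it yields is a case of the π-Poisson formula of [JLuo].

For v ∉ T, put $\Phi_v(y)=\psi_v(\zeta_vy)W_v(\mathbf a(y)\xi_v)$, which is a test function. Let $\Phi=\prod_v\Phi_v$ and $\Phi^*=\prod_v\mathcal B\Phi_v$. By Proposition 1, we must show that $\theta(1)=\theta^*(1)$, where

$$\theta(x)=|x|^{-\frac{n-1}2}\sum_{y\in F^\times}\Phi(yx),\qquad\theta^*(x)=|x|^{\frac{n-3}2}\sum_{y\in F^\times}\Phi^*(y/x).$$

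*Convergence.* For almost all v,

$$\Phi_v(y)=W_v(\mathbf a(y)),\qquad\mathcal B\Phi_v(y)=W_v(\operatorname{diag}(1,\dots,1,y^{-1})).$$

By (F3) and the bound in (F1), these functions are supported in $\mathfrak o$ and bounded by $|y|^{-C}$, with C independent of v. For unramified $\chi_v$ and $\operatorname{vol}(\mathfrak o^\times)=1$, their zeta integrals in (2) are $L(s,\chi_v\pi_v)$ and $L(1-s,\chi_v^{-1}\tilde\pi_v)$.

Together with §2.2, this bounds Φ and Φ* by $|y|^{-C}h(y)$. Here h is a bounded function on 𝔸, compactly supported in the finite adeles and rapidly decreasing at infinity. Hence both series converge absolutely and locally uniformly, to continuous functions on $\mathbb A^\times/F^\times$. The integrals below also converge absolutely in the stated ranges.

*Mellin transforms.* Let χ be a unitary Hecke character and Σ a large finite set of places. For $\Re s\gg0$, unfolding gives

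$$\int_{\mathbb A^\times/F^\times}\theta(x)\chi(x)|x|^s\,d^\times x=L^\Sigma(s,\chi\pi)\prod_{v\in\Sigma}Z(s,\chi_v,\Phi_v)=:\Lambda(s).$$

By (F2), Λ is the finite part of $L(s,\chi\pi)$, multiplied by Laurent polynomials in the $q_v^s$ and by Mellin transforms of smooth compactly supported functions. By (F1), Λ is therefore entire and rapidly decreasing in vertical strips.

For $\Re s\ll0$, unfolding gives

$$\int_{\mathbb A^\times/F^\times}\theta^*(x)\chi(x)|x|^s\,d^\times x=L^\Sigma(1-s,\chi^{-1}\tilde\pi)\prod_{v\in\Sigma}Z(1-s,\chi_v^{-1},\mathcal B\Phi_v).$$

This equals Λ(s), by (2), (F1) and $\prod_{v\in\Sigma}\chi_v(-1)=1$.

*Inversion.* Write $\mathbb A^\times/F^\times=G\times\mathbb R_{>0}$, where G is the compact group of classes of norm one, and let χ be a character of G. The χ-Fourier coefficients of θ and θ* are functions on $\mathbb R_{>0}$. They are the inverse Mellin transforms of the same function Λ along two vertical lines, so they are equal by Cauchy's theorem. This holds for every χ, so θ = θ*. ∎

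## 5. Proof of Theorem B

### Part (i)

Apply Theorem A with $T=\{\infty\}\cup\{p\mid MN\}$. For $p\nmid MN$, take $\zeta_p=a/\ell q$, $\xi_i=c_i\cdots c_{n-1}$ for 2 ≤ i ≤ n, and $\xi_1=\xi_2$.

For $x\in\mathbb Z_p$, unipotent invariance gives $W_p(\mathbf a(y)\xi)=\psi_p(xy)W_p(\mathbf a(y)\xi)$. So only integers y contribute on the left. Also $W_p(\mathbf a(y))=W_p(\mathbf a(y)\xi)$ for $p\mid MN$. The left side of Theorem A is therefore $\prod_{p\nmid MN}\delta_p(\xi)$ times that of Theorem B.

On the right, expand $\prod_{p\nmid MN}H_p(y)$ according to the absolute values of the $x_i$. The choices satisfying (4) are given by

$$|x_i|_p=|1/k_i|_p\quad(i<n),\qquad|x_n|_p=|m/k_{n-1}|_p,$$

with d as in §2.4 and m a nonzero integer prime to MN. The ratios $t_i/t_{i+1}$ are then $d_2,\dots,d_{n-1},m$, up to units. The relation defining $x_n$ says that $y=\rho Y$, where we choose the sign of m so that ρ > 0. We now compute the three factors of (3).

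*The Whittaker function.* Since $t_n=1/x_n$,

$$\prod_{p\nmid MN}\frac{W_p(t)}{\delta_p(t)}=\frac{\chi_\pi(|m|)}{\chi_\pi(|k_{n-1}|)}\,A(d_2,\dots,d_{n-1},m).$$

*The weight.* By (13), $w\,\delta_p(t)/\delta_p(\xi)=|y|_p^{(n-3)/2}|\xi_1x_n|_p$. The product of this over $p\nmid MN$ is

$$|Y|^{\frac{3-n}2}\,\frac q{|m|\,d_2\cdots d_{n-1}}.$$

*The exponential sum.* Use the integral of Step 1. For i < n, write $x_i=u_i/k_i$ with $u_i\in\mathbb Z_p^\times$, and put $\alpha_i=(-1)^nu_1\cdots u_i/\rho$. Then

$$c_ix_i=\frac{d_i\alpha_i}{\alpha_{i-1}k_{i-1}}\quad(1<i<n),\qquad x_n=\frac m{\alpha_{n-1}k_{n-1}}.$$

If $p\mid q$, then $\alpha_1^{-1}=(-1)^n\rho\ell/a$. If $p\nmid q$, the term containing $\alpha_1$ is integral.

Since $d_i/k_{i-1}=c_i/k_i$, the phase depends on $\alpha_i$ only modulo $k_i$. The shell of $x_i$ has $d^\flat$-mass $\#(\mathbb Z_p/k_i\mathbb Z_p)^\times$. So the integral is the sum over these residues. By the Chinese remainder theorem, the product over p is $\mathrm{KL}_d((-1)^n\rho\ell\bar a,m)$.

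Multiplying the three factors gives (i). The rearrangement is justified by absolute convergence. There are finitely many d, the denominators of the contributing ρ are bounded, $\mathcal B\Phi_\infty$ decays rapidly, and the other factors grow polynomially. ∎

### Part (ii)

This part only identifies terms of (i) that vanish. Fix $p\mid MN$ and put $j=v_p(\ell')$. Since Y is a p-adic unit, we must show that $\mathcal B\Phi_p$ is supported in $\lambda^{-1}\mathbb Z_p$.

Let $\Psi_0(y)=W_p(\mathbf a(y))$. It is supported in $\mathbb Z_p$ and invariant under units. Put $\Psi_1=\Phi_p$ if $p\mid M$, and $\Psi_1=\Phi_p-\Psi_0$ otherwise. It suffices to treat $\Psi_1$ and $\Psi_0$.

*The function $\Psi_1$.* It is supported on $0\le v_p(y)\le j$, and depends only on $|y|_p$ and y mod $p^j$. So if χ has conductor exponent f, then $Z(s,\chi,\Psi_1)$ is a polynomial in $p^{-s}$ of degree at most j − f. It is zero if f > j.

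Write $\mathfrak c(\cdot)$ for the conductor exponent of a representation. The factor $\gamma(s,\chi\pi_p,\psi_p)$ is $p^{-s\,\mathfrak c(\chi\pi_p)}$, times a polynomial of degree at most n in $p^{-s}$, times a power series in $p^s$. We have

$$\mathfrak c(\pi_p)\le v_p(N)\quad\text{by [JPSS1, §5]},\qquad\mathfrak c(\chi\pi_p)\le\max(\mathfrak c(\pi_p),f)+(n-1)f\quad\text{by [BH]}.$$

So the highest power of $p^{-s}$ on the right of (2) is at most

$$\mathfrak c(\chi\pi_p)+n+j-f\le\max(v_p(N),j)+(n-1)j+n=v_p(\lambda).$$

This is the required bound on the support of $\mathcal B\Psi_1$.

*The function $\Psi_0$.* We use a standard argument from newform theory. Let $\sigma_m$ be the m×m antidiagonal permutation matrix, and put $\widetilde W(g)=W_p(\sigma_n{}^tg^{-1})$. The local functional equation [JPSS2, Theorem 2.7] says that the Bessel transform of

$$y\mapsto\int_{\mathbb Q_p^{n-2}}W_p\big(\operatorname{diag}(g_{y,x},1)\big)\,dx,\qquad g_{y,x}=\begin{pmatrix}y&0\\x&1_{n-2}\end{pmatrix},$$

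is $y\mapsto\widetilde W(\operatorname{diag}(y,\sigma_{n-1}))$, up to sign conventions that do not affect supports.

Let $\operatorname{diag}(\tau_i)$ be the torus part in the Iwasawa decomposition of $g_{y,x}$. By unipotent invariance, the integrand vanishes unless $|\tau_1|\le\dots\le|\tau_{n-1}|\le1$. The maximal minors of the last n − 2 rows of $g_{y,x}$ are bounded by $|\tau_2\cdots\tau_{n-1}|$, and they include the entries of x up to sign. So only integral x contribute, and the integral equals $\Psi_0(y)$.

Finally, $W_p$ is right invariant under $1+zE_{n1}$ for $z\in N\mathbb Z_p$. So $g\mapsto\widetilde W(g\operatorname{diag}(1,\sigma_{n-1}))$ is right invariant under $1+zE_{12}$. Hence $\mathcal B\Psi_0$ is supported in $N^{-1}\mathbb Z_p\subset\lambda^{-1}\mathbb Z_p$. ∎
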